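\documentclass{article}

\usepackage{times}
\usepackage{xspace}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{typearea}
\typearea{11}

\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\lat}{\ell}
\newcommand{\lavg}{L_{\text{av}}}
\newcommand{\paths}{\mathcal{P}}
\newcommand{\IP}{\textsc{Imitation Protocol}\xspace}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of Fast Convergence\\ for Concurrent Imitation Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents in a congestion game can try to lower their latency by copying
each other. Ackermann, Berenbrink, Fischer, and Hoefer showed that a
suitably damped version of this rule, run by all agents at once, reaches
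an approximate equilibrium in a number of rounds that is logarithmic in
the ratio of initial to minimum potential. We give a short and
self-contained proof of their bound, with explicit constants. It needs no
tail estimates, and it treats lightly and heavily loaded edges together.

We also correct the statement. As printed, it fails on two parallel
links, because cheap paths are defined by their current latency while the
argument needs their latency after one more agent has joined. With the
latter definition we prove the bound for all games. With the printed
definition we prove it as soon as the number of agents exceeds a
threshold, and we show that this threshold is optimal up to a constant
factor.
\end{abstract}

\section{Introduction}

We consider $n$ agents who route through a network with $m$ edges and who
learn about alternative paths only by observing each other. Under the \IP
of Ackermann, Berenbrink, Fischer, and Hoefer~\cite{ABFH}, every agent
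looks at a random agent in each round. If the path of that agent promises
a gain of more than a threshold $\nu$, it switches with a probability
proportional to the relative gain. The probability is damped by the
elasticity $d$ of the latency functions.

The main theorem of~\cite{ABFH} (Theorem~7 there) concerns states in
which all but a $\delta$-fraction of the agents have a latency close to
the average, up to a relative error $\epsilon$ and an additive error
$\nu$. It bounds the expected time to reach such a state from $x_0$ by
\begin{equation}\label{eqn:bound}
  \mathcal{O}\left(\frac{d}{\epsilon^2\,\delta}\cdot
  \log\frac{\Phi(x_0)}{\Phi^*}\right),
\end{equation}
where $\Phi$ is Rosenthal's potential and $\Phi^*$ is its minimum. A
proof has two tasks. It must show that simultaneous migrations do not
destroy the gains that the agents anticipate, and that these gains are
large outside of approximate equilibria.

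\subsection{Our Results}

We give short arguments for both tasks. In~\cite{ABFH} the first one
takes several pages. Chernoff tails are summed against the growth of the
latency functions, in separate cases for large and small expected inflow
and for large and small load, and the damping constant $\lambda$ of the
protocol ends up below $1/5000$. Our starting point is that adding to
each latency function its share $\nu_e$ of the threshold removes the need
for these cases. The shifted function grows by a factor of at most
$1+3d/u$ when the load rises to $u$, however small $u$ is
(Lemma~\ref{lem:shift}). Moreover, the threshold test of the protocol
guarantees that even the shifted latency of the destination is below the
agent's current latency. One generating function then bounds the effect
of concurrency, for every $\lambda\le 1/10$
(Section~\ref{sec:potential}).

For the second task, \cite{ABFH} uses two separate computations, each
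combining Jensen's inequality with a trade-off between the volume and the
latency of a set of paths. We use a single \emph{linear} lower bound on
the expected gain of a pair of paths. Averaging it over destinations
handles expensive paths, and averaging it over origins handles cheap
paths (Section~\ref{sec:fast}).

The statement itself needs one repair. Definition~1 of~\cite{ABFH} calls
a path cheap if its current latency is well below average, but the proof
applies this bound to the latency after one more agent has joined. The
difference matters: for the printed definition, the convergence time can
be infinite (Proposition~\ref{pro:counter}). We prove~\eqref{eqn:bound}
for all games under the definition that the argument in~\cite{ABFH}
requires (Theorem~\ref{thm:main}). We also prove it under the printed
definition whenever $n\ge 6md/(\epsilon\delta)$
(Corollary~\ref{cor:literal}). Up to the constant, this condition cannot
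be weakened.

\subsection{Related Work}

Rosenthal~\cite{Rosenthal} introduced congestion games and their
potential. Fischer, R\"acke, and V\"ocking~\cite{FRV} analyze a protocol
similar to the \IP in the Wardrop model, where there are no random
fluctuations. Concurrent protocols for atomic agents on parallel links
are studied by Berenbrink et al.~\cite{BFGGHM} and by Fotakis, Kaporis,
and Spirakis~\cite{FKS}. Recently, Michou, Kontalexi, and
Fotakis~\cite{MKF} obtained convergence rates in symmetric congestion
games for gradient dynamics, which are of a different kind.

The closest work is~\cite{ABFH}, and we know of no later simplification
of its proof. Our numbering and comments refer to the arXiv version of
2008; we have not compared them with the full text of the journal
version. We keep the overall plan of~\cite{ABFH}. In particular, we take
from it the idea of serializing a round and showing that each migrating
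agent keeps half of its anticipated gain in expectation. Error terms of
this kind appear for the continuous model in Fischer and
V\"ocking~\cite{FV}. In~\cite{ABFH} the agents are ordered by their
migration probabilities, whereas we order them by their coin tosses to
the same effect. Our estimate of the generating function is the usual
first step towards a Chernoff bound~\cite{HR}, and passing to the
logarithm of the potential is standard in drift analysis (see,
e.\,g.,~\cite{DJW}). No result of these papers is used without proof.

\section{Congestion Games and Imitation Dynamics}

This section recalls the model of~\cite{ABFH} and proves the one fact
about latency functions that we need.

\subsection{Symmetric Congestion Games}

There are $n\ge2$ agents, a set $E$ of $m$ edges, and a common family
$\paths$ of non-empty subsets of $E$, called paths. We never use that
$\paths$ comes from a network. Each edge has a non-decreasing latency
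function $\lat_e\colon\mathbb{R}_{\ge0}\to\mathbb{R}_{\ge0}$ that is
positive for positive arguments. In a state $x$, path $P$ carries $x_P$
agents, edge $e$ has load $x_e=\sum_{P\ni e}x_P$, and $1_P$ stands for
one additional agent on $P$. Suppressing the argument $x$ where it is
clear, we write
\[
  \lat_P=\sum_{e\in P}\lat_e(x_e),\quad
  \lat_P^+=\sum_{e\in P}\lat_e(x_e+1),\quad
  \lavg=\sum_{P}\frac{x_P}{n}\,\lat_P,\quad
  \lavg^+=\sum_{P}\frac{x_P}{n}\,\lat_P^+ .
\]
The potential is $\Phi(x)=\sum_e\sum_{u=1}^{x_e}\lat_e(u)$, and
$\Phi^*>0$ is its minimum over all states. When a single agent switches
paths, $\Phi$ changes by the same amount as the latency of this agent. By
monotonicity, $\Phi\le\sum_e x_e\lat_e(x_e)=n\lavg$.

\subsection{Elasticity and Shifted Latencies}

Let $d\ge1$ be such that, for every edge $e$,
\begin{equation}\label{eqn:elast}
  \lat_e(v)\le (v/u)^d\,\lat_e(u)\qquad\text{for } 0<u\le v\le n .
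\end{equation}
This holds if the elasticity $u\,\lat_e'(u)/\lat_e(u)$ is at most $d$ on
$(0,n]$, as assumed in~\cite{ABFH}, since then $\ln\lat_e(u)-d\ln u$ is
non-increasing. Let $\nu_e$ be the maximum of $\lat_e(u)-\lat_e(u-1)$
over the integers $1\le u\le d$, and fix $\nu$ with
$\nu\ge\sum_{e\in P}\nu_e$ for all $P\in\paths$.

\begin{lemma}\label{lem:shift}
For every edge $e$ and every integer $1\le u\le n$,
\[
  \lat_e(u)+\nu_e\le\left(1+\frac{3d}{u}\right)
  \bigl(\lat_e(u-1)+\nu_e\bigr).
\]
\end{lemma}

\begin{proof}
If $u\le d$, the left side is at most $\lat_e(u-1)+2\nu_e$, and the
factor on the right exceeds~$2$. If $u>d$, then $u\ge2$ and so
$(u/(u-1))^u\le4$. Now~\eqref{eqn:elast} gives
$\lat_e(u)\le4^{d/u}\lat_e(u-1)$, and $4^s\le1+3s$ for $s\in[0,1]$ by
convexity.
\end{proof}

\subsection{The Imitation Protocol}

Fix a constant $0<\lambda\le1/10$. For paths $P$ and $Q$ in use, the
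anticipated gain and the migration probability are
\[
  g_{PQ}=\lat_P(x)-\lat_Q(x+1_Q-1_P),
  \qquad
  \mu_{PQ}=
  \begin{cases}
    \dfrac{\lambda}{d}\cdot\dfrac{g_{PQ}}{\lat_P} & \text{if } g_{PQ}>\nu,\\[1.5ex]
    0 & \text{otherwise.}
  \end{cases}
\]
Note that $\lat_P-\lat_Q^+\le g_{PQ}\le\lat_P$, and hence
$d\mu_{PQ}\le\lambda$. In one round of the \IP, all agents act
independently and on the basis of the same state $x$. An agent on $P$
samples an agent uniformly at random and, if that agent is on $Q$, moves
to $Q$ with probability $\mu_{PQ}$. The sample may be drawn from the
other $n-1$ agents or from all $n$; our proofs cover both conventions.
The resulting states are denoted by $x(0)=x_0,x(1),x(2),\dots$

\section{The Expected Decrease of the Potential}
\label{sec:potential}

We measure the gain that the agents anticipate in state $x$ by
\[
  G(x)=\sum_{P,Q}\frac{x_P\,x_Q}{n}\,\mu_{PQ}\,g_{PQ}.
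\]
The sum ranges over the paths in use, and all its terms are non-negative.
The next lemma takes the place of Lemmas~1 and~2 of~\cite{ABFH}.

\begin{lemma}\label{lem:drop}
If $x'$ results from $x$ by one round of the \IP, then
$\Ex{\Phi(x')}\le\Phi(x)-G(x)/2$.
\end{lemma}

\begin{proof}
Let agent $j$ use path $P_j$ and sample path $Q_j$. It tosses its coin by
drawing $U_j$ uniformly from $[0,1]$, and it migrates iff
$U_j<\mu_{P_jQ_j}$. We carry out these migrations one at a time, in
increasing order of $U_j$. Then $\Phi(x')-\Phi(x)=\sum_j\Delta_j$, where
$\Delta_j$ is the change of the potential caused by the move of agent
$j$, and $\Delta_j=0$ if $j$ stays.

Fix an agent $i$ on path $P$ and a used path $Q$ with $\mu:=\mu_{PQ}>0$.
Condition on the event that $i$ moves to $Q$, that is, $Q_i=Q$ and
$U_i<\mu$. This event has probability at least $\mu\,x_Q/n$, so it
suffices to show that the conditional expectation of $\Delta_i$ is at
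most $-g_{PQ}/2$. If $y$ is the state just before $i$ moves, then
\begin{equation}\label{eqn:delta}
  \Delta_i=\sum_{e\in Q\setminus P}\lat_e(y_e+1)
          -\sum_{e\in P\setminus Q}\lat_e(y_e).
\end{equation}
With $x$ in place of $y$, the right side would equal $-g_{PQ}$.

Every agent $j$ that moves before $i$ has $U_j<\mu$. Therefore
$x_e-B_e\le y_e\le x_e+A_e$, where
\[
  A_e=|\{j\ne i: U_j<\mu,\ e\in Q_j\}|,\qquad
  B_e=|\{j\ne i: U_j<\mu,\ e\in P_j\}|.
\]
These variables depend only on the choices of the other agents, so the
conditioning does not affect them. Each of these $n-1$ agents contributes
to $A_e$ independently, with a probability $p_j\le\mu\,x_e/(n-1)$. Thus
$\sum_jp_j\le\mu\,x_e$, and clearly $\Ex{B_e}\le\mu\,x_e$. Also
$x_e\ge1$ for $e\in P\cup Q$, as both paths are in use.

For $e\in P\setminus Q$ we have $B_e<x_e$, so~\eqref{eqn:elast} and
Bernoulli's inequality give
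$\lat_e(y_e)\ge(1-B_e/x_e)^d\,\lat_e(x_e)\ge(1-dB_e/x_e)\,\lat_e(x_e)$.
Hence
\begin{equation}\label{eqn:leave}
  \Ex{\lat_e(y_e)}\ge\lat_e(x_e)-d\mu\,\lat_e(x_e).
\end{equation}

For $e\in Q\setminus P$ we have $y_e+1\le n$. Applying
Lemma~\ref{lem:shift} at most $A_e$ times (or just monotonicity, if
$y_e\le x_e$) gives
$\lat_e(y_e+1)+\nu_e\le(1+3d/x_e)^{A_e}\,(\lat_e(x_e+1)+\nu_e)$. By
independence,
\[
  \Ex{\left(1+\frac{3d}{x_e}\right)^{A_e}}
  =\prod_{j\ne i}\left(1+\frac{3d\,p_j}{x_e}\right)
  \le\exp(3d\mu)\le1+4d\mu,
\]
where the last step uses $d\mu\le1/10$ and $\exp(z)\le1+z+z^2$ on
$[0,1]$. Hence
\begin{equation}\label{eqn:join}
  \Ex{\lat_e(y_e+1)}\le\lat_e(x_e+1)+4d\mu\,\bigl(\lat_e(x_e+1)+\nu_e\bigr).
\end{equation}

Since $\mu>0$, the move passes the threshold test, which says that
$\lat_Q(x+1_Q-1_P)+\nu<\lat_P$. Inserting~\eqref{eqn:leave}
and~\eqref{eqn:join} into~\eqref{eqn:delta}, we conclude that
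\begin{align*}
  \Ex{\Delta_i}
  &\le-g_{PQ}+d\mu\,\lat_P+4d\mu\,\bigl(\lat_Q(x+1_Q-1_P)+\nu\bigr)\\
  &\le-g_{PQ}+5d\mu\,\lat_P
   \;=\;-(1-5\lambda)\,g_{PQ}\;\le\;-g_{PQ}/2 .\qedhere
\end{align*}
\end{proof}

\section{Fast Convergence to Approximate Equilibria}
\label{sec:fast}

It remains to show that $G(x)$ is a sizable fraction of $\Phi(x)$ unless
most agents are close to the average. Throughout, the approximation
parameters satisfy $0<\epsilon,\delta\le1$.

\begin{definition}\label{def:eq}
A path $P$ is \emph{expensive} if $\lat_P>(1+\epsilon)\lavg^++\nu$, and
\emph{cheap} if $\lat_P^+<(1-\epsilon)\lavg-\nu$. A state is a
\emph{$(\delta,\epsilon,\nu)$-equilibrium} if at most $\delta n$ agents
use expensive or cheap paths.
\end{definition}

This is Definition~1 of~\cite{ABFH}, except that $\lat_P$ is printed
there in place of $\lat_P^+$ in the condition for cheap paths. The form
above is what Case~2 of the proof in~\cite{ABFH} relies on, both when it
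replaces $\lat_P^+$ by $(1-\epsilon)\lavg$ and when it takes the
migrations to cheap paths to pass the threshold test. We return to the
printed form in Section~\ref{sec:literal}.

\begin{theorem}\label{thm:main}
For every initial state $x_0$, the expected number of rounds $t\ge0$ in
which $x(t)$ is not a $(\delta,\epsilon,\nu)$-equilibrium is at most
\[
  \frac{24\,d}{\lambda\,\epsilon^2\,\delta}\cdot\ln\frac{\Phi(x_0)}{\Phi^*}.
\]
In particular, this bounds the expected time until the \IP first reaches
such an equilibrium.
\end{theorem}

\begin{proof}
Let $\kappa=\lambda\epsilon/(3d)$. We claim that all used paths $P,Q$
satisfy
\begin{equation}\label{eqn:linear}
  \mu_{PQ}\,g_{PQ}\ge\kappa\,\bigl(\lat_P-(1+\epsilon/2)\,\lat_Q^+-\nu\bigr).
\end{equation}
This is trivial unless the bracket is positive. If it is, then
$g_{PQ}\ge\lat_P-\lat_Q^+$ is at least the bracket and exceeds $\nu$.
Moreover,
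$g_{PQ}/\lat_P\ge1-\lat_Q^+/\lat_P\ge\epsilon/(2+\epsilon)\ge\epsilon/3$,
so $\mu_{PQ}\ge\kappa$, and~\eqref{eqn:linear} follows.

Now average~\eqref{eqn:linear} over $Q$ for an expensive path $P$, and
over $P$ for a cheap path $Q$:
\begin{align*}
  \sum_Q\frac{x_Q}{n}\,\mu_{PQ}\,g_{PQ}
  &\ge\kappa\,\bigl(\lat_P-(1+\epsilon/2)\,\lavg^+-\nu\bigr)
   \ge\kappa\,\epsilon\,\lavg/2,\\
  \sum_P\frac{x_P}{n}\,\mu_{PQ}\,g_{PQ}
  &\ge\kappa\,\bigl(\lavg-(1+\epsilon/2)\,\lat_Q^+-\nu\bigr)
   \ge\kappa\,\epsilon\,\lavg/2.
\end{align*}
The first line uses $\lavg^+\ge\lavg$, and the second uses
$\lavg-\lat_Q^+-\nu>\epsilon\lavg$ and $\lat_Q^+<\lavg$. If $x$ is not a
$(\delta,\epsilon,\nu)$-equilibrium, then at least $\delta n/2$ agents
use expensive paths or at least $\delta n/2$ agents use cheap paths.
Summing the corresponding line over these agents gives
\[
  G(x)\ge\frac{\kappa\,\epsilon\,\delta}{4}\,n\lavg\ge2\rho\,\Phi(x),
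  \qquad\text{where }\rho=\frac{\lambda\,\epsilon^2\,\delta}{24\,d}.
\]

Let $I_t=1$ if $x(t)$ is not a $(\delta,\epsilon,\nu)$-equilibrium, and
$I_t=0$ otherwise. Lemma~\ref{lem:drop} yields
$\Ex{\Phi(x(t+1))\mid x(t)}\le(1-\rho I_t)\,\Phi(x(t))$. As the logarithm
is concave,
\[
  \Ex{\ln\Phi(x(t+1))}\le\Ex{\ln\Phi(x(t))}-\rho\,\Ex{I_t}.
\]
Summing over $t$ and using $\Phi\ge\Phi^*$, we obtain
$\rho\sum_t\Ex{I_t}\le\ln(\Phi(x_0)/\Phi^*)$.
\end{proof}

The restriction to bounded $\epsilon$ is implicit in~\cite{ABFH}, where a
factor $(1+\epsilon)^2$ is absorbed into the constant. For $\epsilon>1$,
the proof above works with $\kappa=\lambda\epsilon/((2+\epsilon)d)$ and
gives $8(2+\epsilon)$ in place of $24$.

\subsection{The Printed Definition and a Matching Counterexample}
\label{sec:literal}

Call a path $P$ \emph{seemingly cheap} if
$\lat_P<(1-\epsilon)\lavg-\nu$. Call a state a \emph{literal}
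$(\delta,\epsilon,\nu)$-equilibrium if at most $\delta n$ agents use
expensive or seemingly cheap paths. This is the notion printed
in~\cite{ABFH}. A path can seem cheap without being so only if a single
agent has a noticeable effect on its latency. When there are many agents,
few of them are on such paths.

\begin{corollary}\label{cor:literal}
If $n\ge6md/(\epsilon\delta)$, then the expected number of rounds in
which $x(t)$ is not a literal $(\delta,\epsilon,\nu)$-equilibrium is at
most $\frac{192\,d}{\lambda\,\epsilon^2\,\delta}\ln(\Phi(x_0)/\Phi^*)$.
\end{corollary}

\begin{proof}
Replace $\lat_e(u)$ by $\lat_e(\min\{u,n\})$, keeping $d$ and $\nu$. This
changes neither the dynamics nor the potential nor the seemingly cheap
paths, and expensive paths remain expensive. Now~\eqref{eqn:elast} holds
also for $v>n$.

Call an edge light if $x_e<3d/\epsilon$. At most
$3md/\epsilon\le\delta n/2$ agents use a light edge. A seemingly cheap
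path $Q$ without light edges satisfies
\[
  \lat_Q^+\le\left(1+\frac{\epsilon}{3d}\right)^d\lat_Q
  \le(1+\epsilon/2)\,\lat_Q<(1-\epsilon/2)\,\lavg-\nu,
\]
so it is cheap for the parameter $\epsilon/2$. A path that is expensive
for $\epsilon$ is also expensive for $\epsilon/2$. Hence every
$(\delta/2,\epsilon/2,\nu)$-equilibrium is a literal
$(\delta,\epsilon,\nu)$-equilibrium, and Theorem~\ref{thm:main} applies.
\end{proof}

Some condition on $n$ is necessary. Take two parallel links with
latencies $u^2$ and $81$, so that $d=2$ and $\nu=3$, and place eight
agents on each. This is a Nash equilibrium, so no agent ever moves. Yet
$\lavg=72.5$, and for $\epsilon=1/20$ we have
$64<(1-\epsilon)\lavg-\nu=65.875$. Half of the agents thus stay on a
seemingly cheap link forever. The same construction shows that the
condition in Corollary~\ref{cor:literal} has the right order of magnitude
in all four parameters.

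\begin{proposition}\label{pro:counter}
Let $d,m\ge2$ be integers, $\epsilon\le1/20$, $\delta<1/2$, and
$k=\lfloor d/(5\epsilon)\rfloor$. For every $n$ with
$2(m-1)k\le n<(m-1)k/\delta$, there are a game with $n$ agents on $m$
parallel links of elasticity at most $d$, a valid threshold $\nu$, and an
initial state from which the \IP never reaches a literal
$(\delta,\epsilon,\nu)$-equilibrium.
\end{proposition}

\begin{proof}
Give $m-1$ links the latency $(u/k)^d$, and place $k$ agents on each of
them. The last link has the constant latency $c=(1+1/k)^d$ and carries
the remaining agents, who are at least half of all agents. Every agent
has latency $1$ or $c$ and would have latency $c$ after switching, so the
state never changes.

Let $s=d/k$, so that $5\epsilon\le s\le1/4$. Every $\nu_e$ is at most
$s^d\le s/4$, so we may take $\nu=\max_e\nu_e\le s/4$. Furthermore,
$\lavg\ge(1+c)/2\ge1+s/2$. Thus
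\[
  (1-\epsilon)\lavg-\nu
  \ge\left(1-\frac s5\right)\left(1+\frac s2\right)-\frac s4
  =1+\frac{s\,(1-2s)}{20}>1 .
\]
The first $m-1$ links are therefore seemingly cheap, and they carry
$(m-1)k>\delta n$ agents.
\end{proof}

\section{Conclusion}

The fast convergence of the \IP follows from two elementary inequalities.
Lemma~\ref{lem:shift} limits the growth of the shifted latencies, and
with it the harm done by concurrent moves. Inequality~\eqref{eqn:linear}
bounds the progress by a linear expression that can be averaged in either
argument. Together they give the bound of Ackermann et al.\ for all
symmetric congestion games, provided that a cheap path is one that stays
cheap when an agent joins it. If paths are judged by their current
latency instead, the bound holds once $n$ is of order
$md/(\epsilon\delta)$, and it can fail below that.

\end{document}
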